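\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wconv}{\Rightarrow}

\title{Brownian majorants and a necessary and sufficient criterion for Brownian path regularity}
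\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
That a process is as regular as Brownian motion is usually proved for one function space at a time.
We give a criterion which is necessary and sufficient for all spaces defined by the size of increments at once.
The increments of a continuous process in a metric space can be dominated, path by path, by those of a fixed number of real Brownian motions if and only if the sum of its normalized squared increments over any $k$ disjoint intervals has an exponential moment of size at most $2^k$.
It follows that no smallest such space contains the Brownian paths.
However, every increment seminorm which is finite on these paths is dominated by a Besov-Orlicz seminorm that uses several increments at a time.
We obtain the invariance principle for all subcritical increment seminorms, for observations in an arbitrary separable Banach space and under temporal dependence, and thresholded weak convergence in the critical case.
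For iid observations the conditions are also necessary.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be random variables in a separable Banach space $(\X,|\cdot|)$, and let
\begin{align*}
 S_n(u)=\frac{1}{\sqrt n}\sum_{t\le \lfloor un\rfloor}X_t+\frac{un-\lfloor un\rfloor}{\sqrt n}\,X_{\lfloor un\rfloor+1},\qquad u\in[0,1],
\end{align*}
be their polygonal partial sum process.
The stronger the norm in which $S_n$ converges to a Brownian motion, the more statistics can be treated by the continuous mapping theorem.
Two problems therefore arise: to describe the regularity of real Brownian motion $W$, and to decide which other processes share it.

On the first problem there is a growing list of results.
It includes L\'evy's modulus of continuity, the exact variation of \citet{taylor}, the Besov-Orlicz space $B^{1/2}_{\Psi_2,\infty}$ of \citet{ciesielski}, and the still smaller spaces of \citet{ksv}.
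The second problem has been studied separately for the items on this list.
For processes in metric spaces, \citet{fo} derived the bounds of L\'evy and Taylor from a sub-Gaussian bound on a single increment.
Besov-Orlicz regularity needs more than this.
It was proved by \citet{hv} for Brownian motion in Banach spaces, and by \citet{ov} for stochastic integrals in 2-smooth spaces.
Invariance principles in H\"older and Besov spaces are due to \citet{lamperti}, \citet{rs}, \citet{km} and \citet{gs}, among others.
The work closest to ours is \citet{mies}.
For iid sub-Gaussian variables in a space of type 2, it proves weak convergence in $B^\rho_{\Psi_2,\infty}$ for all $\rho(h)\gg\sqrt h$, and thresholded weak convergence at $\rho(h)=\sqrt h$.
That paper asks how small the function space in an invariance principle can be, and it leaves general temporal dependence open.

Is there a single condition which yields the entire list, including all its future entries?
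We show that there is one, for all spaces defined by the size of increments.
Let $Z$ be a continuous process in a metric space $(M,d)$.
Suppose that for all $k$ and all $s_1<t_1\le s_2<\ldots\le s_k<t_k$ in $[0,1]$,
\begin{align}
 \E\exp\Big(\sum_{i=1}^k\frac{d(Z_{s_i},Z_{t_i})^2}{K^2(t_i-s_i)}\Big)\le 2^k. \label{eqn:criterion}
\end{align}
For $k=1$, this is the usual condition of sub-Gaussian increments.
Our main result, Theorem \ref{thm:majorant}, constructs real standard Brownian motions $W^1,\ldots,W^{72}$, which are not independent, such that almost surely
\begin{align}
 d(Z_s,Z_t)\le CK\max_{j\le72}|W^j_t-W^j_s|\qquad\text{for all }s,t\in[0,1]. \label{eqn:intro-majorant}
\end{align}
Here $C$ is universal.
Conversely, \eqref{eqn:intro-majorant} implies \eqref{eqn:criterion} with a larger constant.
Upper bounds on Brownian increments thus pass to $Z$ path by path, whether or not they come from a norm.

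This has three consequences.
First, \eqref{eqn:criterion} with a random $K$ is necessary and sufficient for $Z$ to lie in every space of this kind that contains the Brownian paths (Theorem \ref{thm:characterization}).
Second, none of these spaces is the smallest, but among the normed ones the Besov-Orlicz construction exhausts all possible improvements once it is applied to several increments jointly (Theorem \ref{thm:scale}).
Third, convergence of the finite dimensional distributions together with \eqref{eqn:criterion} implies the invariance principle for all subcritical seminorms (Theorem \ref{thm:FCLT}).
We verify \eqref{eqn:criterion} for independent, martingale, $\varphi$-mixing and Bernoulli shift sequences.
In the iid case no assumption on the Banach space is needed, and our conditions are necessary (Corollary \ref{cor:iid}).

The proof relies on the theorem of \citet{hst} that a sub-Gaussian vector is a constant multiple of a sum of three standard Gaussian vectors.
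That theorem builds on \citet{song}, \citet{vh} and the comparison theorem of \citet{tal87}.
These linear results apply directly to real-valued sums of independent sub-Gaussian variables, and we claim no novelty for that case.
They do not apply directly under \eqref{eqn:criterion}.
A process in a metric space has no linear functionals, and even for a deterministic function in $C^{1/2}$ the integrals $\int g\,dZ$ need not be bounded in terms of $\|g\|_{L_2}$.
The new step is to embed each path of $Z$ into $\R^{24}$, without contracting distances by more than a constant, so that the Faber-Schauder coefficients of every coordinate form a sub-Gaussian vector.
We combine the lacunary sums of \citet{assouad} with two standard devices of dyadic harmonic analysis, Calder\'on-Zygmund stopping intervals and a pair of grids shifted by one third.
Our sums are lacunary in the speed of the path rather than in the time scale.

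The proofs are given in the Appendix.

\paragraph{Notation}
We write $\Psi_2(x)=e^{x^2}-1$ and $\|X\|_{\Psi_2}=\inf\{K:\E\Psi_2(|X|/K)\le1\}$.
Intervals are compact and have positive length $|I|$.
A curve is a continuous map $f$ from $[0,1]$ to a metric space, and $\Delta_f([s,t])=d(f(s),f(t))$.
All processes have continuous paths in a separable metric space, and $W$ is a real standard Brownian motion.
Weak convergence is denoted by $\wconv$, and $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$.

\section{Preliminaries on spaces defined by increments}\label{sec:prelim}

In this section, $\phi$ denotes a nonnegative Borel function on the set of subintervals of $[0,1]$.

\begin{definition}
A set $\cE$ of such functions is a \emph{solid class} if $\phi\le\phi_1+\phi_2$ with $\phi_1,\phi_2\in\cE$ implies $\phi\in\cE$.
An \emph{increment seminorm} is a map $\phi\mapsto N(\phi)\in[0,\infty]$ which is monotone, subadditive and positively homogeneous, and has the Fatou property $N(\phi)\le\liminf N(\phi_n)$ whenever $\phi_n\to\phi$ pointwise.
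For a curve $f$, put $|f|_N=N(\Delta_f)$.
We call $\cE$ \emph{Brownian} if $\Delta_w\in\cE$ for Wiener-almost every path $w$, and we call $N$ Brownian if $|W|_N<\infty$ almost surely.
\end{definition}

The Fatou property makes $|\cdot|_N$ lower semicontinuous for uniform convergence, and hence measurable.
Examples are the H\"older seminorms for any modulus, the $p$-variation and $\psi$-variation seminorms, and the Besov and Triebel-Lizorkin seminorms defined by first differences.
Another is the Besov-Orlicz seminorm $\sup_h\omega_{\Psi_2}(h,f)/\rho(h)$ of $B^\rho_{\Psi_2,\infty}$, where
\begin{align*}
 \omega_{\Psi_2}(h,f)=\inf\Big\{K:\int_0^{1-h}\Psi_2\big(\Delta_f([x,x+h])/K\big)\,dx\le1\Big\}.
\end{align*}
Solid classes also cover quasi-norms, and properties such as an iterated logarithm bound at almost every point.

A \emph{packing} $\cP$ is a finite family of intervals with disjoint interiors. We set
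\begin{align*}
 Q_\cP(\phi)=\sum_{I\in\cP}\frac{\phi(I)^2}{|I|},\qquad \Phi_\cP(\phi)=2^{-\#\cP}\exp Q_\cP(\phi).
\end{align*}
Averaging $\Phi_\cP$ over the sample space or over the packing gives two Orlicz-type quantities.

\begin{definition}
For a random $\phi$, and for a probability measure $\mu$ on the nonempty packings of $[0,1]$, define
\begin{align*}
 \kappa(\phi)&=\inf\big\{K:\E\,\Phi_\cP(\phi/K)\le1\text{ for every packing }\cP\big\},\\
 N_\mu(\phi)&=\inf\Big\{K:\int\Phi_\cP(\phi/K)\,\mu(d\cP)\le1\Big\}.
\end{align*}
We abbreviate $\kappa(Z)=\kappa(\Delta_Z)$ and $|f|_\mu=N_\mu(\Delta_f)$.
\end{definition}

Thus $\kappa(Z)$ is the best constant in \eqref{eqn:criterion}.
If the distances $\Delta_Z(I)$, $I\in\cP$, are independent for every packing, then $\kappa(Z)=\sup_I\|\Delta_Z(I)\|_{\Psi_2}/\sqrt{|I|}$.
In particular, $\kappa(W)=\sqrt{8/3}$.
If $\mu$ selects one interval of length $h$ uniformly, then $|f|_\mu$ is $\omega_{\Psi_2}(h,f)/\sqrt h$, computed with normalized Lebesgue measure on $[0,1-h]$.

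Since $\Phi_\cP$ is convex and increasing, $\kappa$ and $N_\mu$ are monotone, subadditive and homogeneous, and they have the Fatou property.
As $\Phi_\cP(0)\le\frac12$ for nonempty $\cP$, H\"older's inequality gives, for $r\ge1$,
\begin{align}
 \int\Phi_\cP(\phi)\,d\mu\le2^{r-1}\quad\text{implies}\quad\int\Phi_\cP(\phi/\sqrt r)\,d\mu\le1. \label{eqn:holder}
\end{align}
The same holds with $\E$ in place of the integral.
By Fubini's theorem and Markov's inequality,
\begin{align}
 P\big(|Z|_\mu>\kappa(Z)\sqrt r\big)\le2^{1-r},\qquad r\ge1. \label{eqn:mu-tail}
\end{align}
Hence every $N_\mu$ is a Brownian increment seminorm.

\section{Brownian regularity of processes in metric spaces}\label{sec:regularity}

\subsection{Pathwise domination by Brownian motions}

\begin{theorem}\label{thm:majorant}
There is a universal constant $C$ with the following property.
If $\kappa(Z)<\infty$, then an extension of the probability space carries real standard Brownian motions $W^1,\ldots,W^{72}$ such that almost surely
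\begin{align*}
 d(Z_s,Z_t)\le C\kappa(Z)\max_{j\le72}|W^j_t-W^j_s|\qquad\text{for all }s,t\in[0,1].
\end{align*}
Moreover, for every increment seminorm $N$ and every $x\ge0$,
\begin{align}
 P\big(|Z|_N>C\kappa(Z)x\big)\le72\,P\big(|W|_N>x\big). \label{eqn:tail-comparison}
\end{align}
Conversely, if $\Delta_Z\le K\max_{j\le m}\Delta_{W^j}$ for Brownian motions $W^j$ with any joint law, then $\kappa(Z)\le K\sqrt{8m/3}$.
\end{theorem}

\begin{remark}
The Brownian motions cannot be taken independent.
The deterministic curve with $d(Z_s,Z_t)=\sqrt{|t-s|}$ has $\kappa(Z)<\infty$, whereas a Brownian motion $B$ in $\R^m$ satisfies $\inf_{s<t}|B_t-B_s|/\sqrt{t-s}=0$.
\end{remark}

Almost sure statements are unaffected by a random factor.
Apart from such a factor, the criterion is necessary for Brownian regularity.

\begin{theorem}\label{thm:characterization}
For a process $Z$, the following are equivalent.
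\begin{itemize}
 \item[(a)] For every Brownian solid class $\cE$, we have $\Delta_Z\in\cE$ almost surely.
 \item[(b)] For every $\mu$, we have $|Z|_\mu<\infty$ almost surely.
 \item[(c)] There is a random variable $R\in(0,\infty)$ with $\kappa(\Delta_Z/R)\le1$.
 \item[(d)] On an extension of the probability space, there are real standard Brownian motions $W^j$ and a finite random variable $R$ such that $\Delta_Z\le R\max_{j\le72}\Delta_{W^j}$ almost surely.
\end{itemize}
\end{theorem}

\begin{remark}
It is not enough to require \eqref{eqn:criterion} for $k=1$.
In the L\'evy-Ciesielski series, give all Faber-Schauder functions of level $j$ the same Gaussian coefficient $g_j$.
The resulting process has $\|Z_t-Z_s\|_{\Psi_2}=O(\sqrt{|t-s|})$.
Its quadratic variation along the dyadic partition of level $j+1$ is at least $g_j^2/2$, which is unbounded in $j$, so (a) fails.
\end{remark}

\subsection{The role of Besov-Orlicz seminorms}

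For a deterministic curve, condition (c) means H\"older continuity of order $1/2$.
By Theorem \ref{thm:characterization}, the curves that belong to all Brownian solid classes are exactly those of $C^{1/2}$.
The same holds for the curves on which all Brownian increment seminorms are finite.
Since $W\notin C^{1/2}$, neither family of spaces has a smallest member.
The next result replaces the missing smallest space by an explicit scale.

\begin{theorem}\label{thm:scale}
An increment seminorm $N$ is Brownian if and only if there are a probability measure $\mu$ on packings and a constant $C_N$ such that
\begin{align*}
 |f|_N\le C_N|f|_\mu\qquad\text{for every curve $f$ in every metric space.}
\end{align*}
\end{theorem}

For the classical Orlicz modulus, the criterion also gives the sharp constant.

\begin{proposition}\label{prop:modulus}
Almost surely, $\limsup_{h\to0}\omega_{\Psi_2}(h,Z)/\sqrt h\le\kappa(Z)$.
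\end{proposition}

For independent increments, this bound is due to \citet{mies}, who also shows that it is attained by Brownian motion.

\subsection{Adapted processes}

For adapted processes, \eqref{eqn:criterion} follows from a weak bound on one conditional increment.

\begin{proposition}\label{prop:adapted}
Let $Z$ be adapted to $(\F_t)$, and suppose that for all $s<t$,
\begin{align*}
 P\big(d(Z_s,Z_t)>\sigma\sqrt{t-s}\,\big|\,\F_s\big)\le\tfrac14\qquad\text{almost surely.}
\end{align*}
Then $\kappa(Z)\le80\sigma$.
\end{proposition}

This is an estimate of John-Nirenberg type; see \citet{le} for closely related inequalities.
Together with Theorem \ref{thm:majorant}, it shows that every continuous Markov process with $\sup_x\E_x\,d(x,Z_t)=O(\sqrt t)$ is dominated by Brownian motions.
No geometric assumption on the state space is needed.
Examples are reflected Brownian motion, the Brownian rough path with the Carnot-Carath\'eodory metric, and Brownian motion in a separable Banach space.
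A nonzero Brownian motion of the last kind also dominates a multiple of a real one, so it belongs to exactly the same solid classes as $W$.

\section{Functional central limit theorems}\label{sec:FCLT}

For a Brownian increment seminorm $N$, let $N_{\le h}(\phi)=N(\phi\one_{|I|\le h})$ and $N_{>h}(\phi)=N(\phi\one_{|I|>h})$.
The limit
\begin{align*}
 \ell_N=\lim_{h\downarrow0}N_{\le h}(\Delta_W)
\end{align*}
is almost surely constant, as shown in the Appendix.
We call $N$ \emph{subcritical} if $\ell_N=0$.
This is the case for $B^\rho_{\Psi_2,\infty}$ with $\rho(h)/\sqrt h\to\infty$, for $C^\rho$ with $\rho(h)/\sqrt{h\log(1/h)}\to\infty$, and for the $\psi$-variation with $\psi(x)=o(x^2/\log\log(1/x))$.
Weak convergence with respect to $N$ means convergence of the expectations of all bounded Borel functionals on $C([0,1];\X)$ that are continuous on $\{|f|_N<\infty\}$ for the norm $\|f\|_\infty+|f|_N$.

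\begin{theorem}\label{thm:FCLT}
Let $Z_n$ and $Z$ be processes in a separable Banach space.
Suppose that the finite dimensional distributions of $Z_n$ converge to those of $Z$, and that $\kappa(Z_n)\le K$ for all $n$.
Let $N$ be a Brownian increment seminorm.
\begin{itemize}
 \item[(i)] If $N$ is subcritical, then $Z_n\wconv Z$ with respect to $N$.
 \item[(ii)] If $N=N_{\le h}\vee N_{>h}$ for all $h$, then, with $C$ as in Theorem \ref{thm:majorant},
 \begin{align*}
  \big(|Z_n|_N\vee\tau\big)\wconv\big(|Z|_N\vee\tau\big)\qquad\text{for all }\tau\ge CK\ell_N.
 \end{align*}
\end{itemize}
\end{theorem}

Statement (ii) is thresholded weak convergence in the sense of \citet{km}.
Its hypothesis holds whenever $N$ is a supremum over scales, as for the critical H\"older and Besov-Orlicz seminorms.
To apply the theorem to $S_n$, we use a discrete form of Proposition \ref{prop:adapted}.

\begin{proposition}\label{prop:sums}
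Let $X_t\in\X$ be adapted to $(\F_t)$, and suppose that for all $0\le k<l\le n$, almost surely,
\begin{align}
 P\Big(\Big|\sum_{t=k+1}^lX_t\Big|>\sigma\sqrt{l-k}\,\Big|\,\F_k\Big)\le\frac14,\qquad
 \E\big[e^{|X_{k+1}|^2/\sigma^2}\,\big|\,\F_k\big]\le2. \label{eqn:conditional}
\end{align}
Then $\kappa(S_n)\le140\sigma$.
\end{proposition}

For iid observations, this leads to a complete answer.

\begin{cor}\label{cor:iid}
Let $X_t$ be iid in any separable Banach space $\X$. The following are equivalent.
\begin{itemize}
 \item[(a)] $S_n(1)$ converges weakly to a centered Gaussian law on $\X$, and $\|X_1\|_{\Psi_2}<\infty$.
 \item[(b)] $S_n$ converges weakly to an $\X$-valued Brownian motion with respect to every subcritical Brownian increment seminorm.
\end{itemize}
In this case $\sup_n\kappa(S_n)<\infty$, so Theorem \ref{thm:FCLT}(ii) applies as well.
\end{cor}

In each of the following examples $\sup_n\kappa(S_n)<\infty$.
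Theorem \ref{thm:FCLT} thus applies as soon as the finite dimensional distributions converge.

\begin{example}
Let $\X$ be 2-smooth, for instance $L_p$ with $2\le p<\infty$.
Let $X_t$ be martingale differences, possibly nonstationary, which satisfy the second bound in \eqref{eqn:conditional}.
The first bound then holds with a larger $\sigma$, by the martingale type 2 inequality \citep{pisier} and Chebyshev's inequality.
\end{example}

\begin{example}
Let $X_t$ be bounded and strictly stationary in any $\X$, with $S_n(1)$ bounded in probability.
Suppose that a single $\varphi$-mixing coefficient satisfies $\varphi(r)<1/4$.
Omitting the first $r$ terms changes the sum in \eqref{eqn:conditional} by a bounded amount.
For the remaining sum, conditional and unconditional probabilities differ by at most $\varphi(r)$.
Hence \eqref{eqn:conditional} holds for large $\sigma$, without any mixing rate.
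\end{example}

\begin{example}
Let $\X$ have type 2, and let $X_t=g(\xi_t,\xi_{t-1},\ldots)$ be a centered function of iid innovations.
Put $X_t^{(r)}=\E[X_t\mid\xi_t,\ldots,\xi_{t-r+1}]$ and $\theta(r)=\|X_t-X_t^{(r)}\|_{\Psi_2}$.
According to the residue of $t$ modulo $2r$, the sequence $X^{(2r)}_t-X^{(r)}_t$ is a sum of $2r$ sequences of independent centered variables.
Each of them satisfies \eqref{eqn:conditional} with $\sigma$ of order $\theta(r)+\theta(2r)$.
Subadditivity of $\kappa$ gives
$\kappa(S_n)\le C_\X\big(\|X_1\|_{\Psi_2}+\sum_{j\ge0}2^j\theta(2^j)\big)$,
so it suffices that the right hand side is finite.
\end{example}

\section{Consequences for signal discovery}

Suppose that we observe $Y_t=f(t/n)+X_t$ in $\X$, for $t=1,\ldots,n$, and wish to test $f\equiv0$.
The partial sum process of the data is $S_n^Y=\sqrt nF_n+S_n$, where $F_n$ interpolates the sums $n^{-1}\sum_{t\le k}f(t/n)$.
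A Brownian increment seminorm gives a multiscale statistic $|S^Y_n|_N$.
If $\sup_n\kappa(S_n)<\infty$, then by \eqref{eqn:tail-comparison} this statistic diverges exactly along the alternatives with $\sqrt n|F_n|_N\to\infty$.
\citet{mies} observed that this set of alternatives grows when the H\"older seminorm is replaced by the Besov-Orlicz seminorm.
Theorem \ref{thm:scale} shows that every gain of this kind can be achieved by an Orlicz statistic, with an explicit critical value.

\begin{cor}
For every Brownian increment seminorm $N$, there is a measure $\mu$ such that the test which rejects if
\begin{align*}
 |S_n^Y|_\mu>K\sqrt{\log_2(2/\alpha)}
\end{align*}
has the following properties, for every $\X$ and all errors with $\kappa(S_n)\le K$.
It has level $\alpha\in(0,1)$ for every $n$, and it is consistent against all sequences of alternatives with $\sqrt n|F_n|_N\to\infty$.
\end{cor}

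Both claims follow from \eqref{eqn:mu-tail}, since $|S^Y_n|_\mu\ge\sqrt n|F_n|_N/C_N-|S_n|_\mu$.

\section{Discussion}

We have not optimized the number 72, and we do not know the least number of Brownian motions for which Theorem \ref{thm:majorant} holds.
The threshold in Theorem \ref{thm:FCLT}(ii) contains a universal factor.
For the Besov-Orlicz seminorm of real iid sums, the threshold of \citet{mies} is smaller, and it would be useful to have sharp thresholds in general.

Our results concern spaces defined by the size of first order increments, which are the spaces that make sense for every metric state space.
Norms that exploit cancellation, such as Fourier-Lebesgue norms, are not covered.
It is also natural to ask for an analogue of \eqref{eqn:criterion} for fractional Brownian motion and for random fields.

\appendix
\section{Proofs}

Only the increments matter, so we work with continuous pseudometrics $\delta$ on $[0,1]$ and write $\delta([s,t])=\delta(s,t)$.
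We prove Theorem \ref{thm:majorant} for an arbitrary random $\delta$ in place of $\Delta_Z$.
We use the following two known results.

\begin{theorem}[\citealp{hst}]\label{thm:hst}
There is a universal $L$ such that every random vector $Y$ in $\R^n$ with $\E e^{\langle x,Y\rangle}\le e^{|x|^2/2}$ for all $x$ has the law of $L(G^1+G^2+G^3)$, for some coupling of three standard Gaussian vectors $G^1,G^2,G^3$.
\end{theorem}

\begin{theorem}[{\citealp{tal87}; see also \citealp[Sec.~2.11]{tal21}}]\label{thm:hull}
Let $V\subset\ell_2$ be countable and symmetric with $\E\sup_{v\in V}\langle v,G\rangle<\infty$, where $G$ is an iid standard Gaussian sequence.
Then there are $A<\infty$ and $x_k\in\ell_2$ with $|x_k|^2\le\log(k+1)$ such that $V$ lies in the closed convex hull of the points $\pm Ax_k/\log(k+1)$, $k\ge1$.
\end{theorem}

\subsection*{Proof of Theorem \ref{thm:majorant}: Brownian majorants}

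Extend $\delta$ to $\R$ by replacing each argument with the nearest point of $[0,1]$.
For an interval $I\subset\R$, let
\begin{align*}
 [\delta]_I=\sup_{s\ne t\in I}\frac{\delta(s,t)}{|t-s|^{1/3}},\qquad u(I)=|I|^{-2/3}[\delta]_I .
\end{align*}
The number $u(I)$ bounds the mean speed $\delta(I)/|I|$, and it satisfies
\begin{align}
 u(I)\le(|J|/|I|)^{2/3}\,u(J)\qquad\text{for }I\subset J. \label{eqn:speed}
\end{align}

\underline{The embedding.}
Let $T$ be one of the two intervals $[0,6]$ and $[-2,4]$, and let $\cD$ be the family of its dyadic subintervals, including $T$.
Suppose that $0<u(T)<\infty$.
For $n\ge0$, put $a_n=2^nu(T)$, and let $\cG_n$ be the family of maximal $I\in\cD$ with $u(I)\ge a_n$.
Thus $\cG_0=\{T\}$.
For $n\ge1$ and $I\in\cG_n$, inequality \eqref{eqn:speed} applied to the parent of $I$ gives $u(I)<2^{2/3}a_n<a_{n+1}$.
Hence the families $\cG_n$ are pairwise disjoint.

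Let $\Lambda_I(x)=\operatorname{dist}(x,\R\setminus I)$ be the tent function on $I$.
Given signs $\epsilon_I=\pm1$, define
\begin{align*}
 f_n=a_n\sum_{I\in\cG_n}\epsilon_I\Lambda_I,\qquad F_{T,r}=\sum_{n\equiv r\ (\mathrm{mod}\ 12)}f_n,\qquad r=0,\ldots,11.
\end{align*}
The function $f_n$ is $a_n$-Lipschitz.
By \eqref{eqn:speed}, any $I\in\cG_n$ contained in an interval $J$ satisfies
\begin{align}
 |I|\le|J|\,(u(J)/a_n)^{3/2}. \label{eqn:length}
\end{align}
With $J=T$, this gives $\|f_n\|_\infty\le3u(T)2^{-n/2}$, so the series converge uniformly.

\begin{lemma}\label{lem:embedding}
For every choice of signs and all $s,t\in[0,1]$,
\begin{align*}
 \delta(s,t)\le25\max_{T,r}|F_{T,r}(t)-F_{T,r}(s)|.
\end{align*}
\end{lemma}

\begin{proof}
Let $h=t-s>0$, and choose $j\ge1$ with $2^{-j}<h\le2^{1-j}$.
The dyadic points of generation $j$ of the two intervals $T$ lie in $6\cdot2^{-j}\mathbb Z$ and $-2+6\cdot2^{-j}\mathbb Z$, respectively.
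These sets have distance at least $2^{1-j}$, because $3$ does not divide $2^j$.
The open interval $(s,t)$ therefore misses one of them.
For the corresponding $T$, there is $J\in\cD$ with $[s,t]\subset J\ne T$ and $|J|<6h$.

Let $n$ be the largest integer such that some strict dyadic ancestor $I$ of $J$ has $u(I)\ge a_n$.
Then $J$ lies in one half of a member of $\cG_n$, so that
\begin{align*}
 |f_n(t)-f_n(s)|=a_nh.
\end{align*}
The parent of $J$ has $u<a_{n+1}$. Hence $u(J)\le2^{5/3}a_n$, and
\begin{align*}
 \delta(s,t)\le u(J)|J|^{2/3}h^{1/3}\le11\,a_nh.
\end{align*}
For $l<n$, the Lipschitz bound gives $|f_l(t)-f_l(s)|\le2^{l-n}a_nh$.
For $l>n$, every member of $\cG_l$ that meets the interior of $J$ is contained in $J$.
Thus \eqref{eqn:length} gives
\begin{align*}
 |f_l(t)-f_l(s)|\le2\sup_J|f_l|\le a_l|J|\,(u(J)/a_l)^{3/2}\le34\cdot2^{-(l-n)/2}a_nh.
\end{align*}
For $r\equiv n$ modulo 12, we obtain
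\begin{align*}
 |F_{T,r}(t)-F_{T,r}(s)|\ge a_nh\Big(1-\frac1{2^{12}-1}-\frac{34}{2^6-1}\Big)\ge0.45\,a_nh,
\end{align*}
and $11/0.45<25$.
\end{proof}

\underline{The size of the coefficients.}
The functions $|I|^{-1/2}\Lambda_I$ are the Faber-Schauder functions on $T$.
In this basis, the nonzero coefficients of $F_{T,r}$ are of the form $\epsilon_Ib_I$, where
\begin{align*}
 b_I=a_n|I|^{1/2}\ \text{ if }I\in\cG_n,\qquad b_I=0\ \text{ if }I\notin{\textstyle\bigcup_n}\cG_n.
\end{align*}
If $u(T)\in\{0,\infty\}$, we set all $b_I=0$.

We state the next estimates pathwise, since Theorem \ref{thm:scale} needs them in this form.
Say that a functional $H(\delta)\in[0,\infty]$ has \emph{cost} at most $c$ if there is a discrete measure $\nu$ on packings, of total mass at most $c$, such that
\begin{align*}
 H(\delta)\le\int\Phi_\cP(\delta)\,\nu(d\cP)\qquad\text{for all }\delta.
\end{align*}
The empty packing is allowed, with $\Phi_\emptyset=1$.
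Packings in $\R$ are also allowed, because intersecting them with $[0,1]$ and discarding degenerate intervals can only increase $\Phi_\cP(\delta)$.
Costs add under countable sums.
If $\kappa(\delta)\le1$, then $\E H(\delta)\le c$.

\begin{lemma}\label{lem:chaining}
For every packing $\cP$ of $k$ intervals in $\R$, the functional $\exp\big(\frac1{100}\sum_{I\in\cP}u(I)^2|I|\big)$ has cost at most $e^{8k}$.
\end{lemma}

\begin{proof}
Let $\cD_j(I)$ be the partition of $I$ into $2^j$ equal intervals, and put
\begin{align*}
 \xi(J)=\frac{\delta(J)}{\sqrt{|J|}},\qquad \eta(I)=\sup_{j\ge0}\,2^{-j/6}\max_{J\in\cD_j(I)}\xi(J).
\end{align*}
Then $\delta(J)\le\eta(I)|I|^{1/2}2^{-j/3}$ for $J\in\cD_j(I)$.
For $s<t$ in $I$, the maximal dyadic subintervals of $I$ contained in $[s,t]$ cover $(s,t)$.
There are at most two of each generation $j$, and they satisfy $2^{-j}|I|\le t-s$.
By the triangle inequality and continuity,
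\begin{align*}
 \delta(s,t)\le\frac{2}{1-2^{-1/3}}\,\eta(I)|I|^{1/6}(t-s)^{1/3}.
\end{align*}
The constant is less than 10, so $u(I)^2|I|\le100\,\eta(I)^2$.

Next we claim that
\begin{align}
 e^{\eta(I)^2}\le e^6\sum_{j\ge0}4^{-j}\sum_{J\in\cD_j(I)}e^{\xi(J)^2}. \label{eqn:eta}
\end{align}
Let $J\in\cD_j(I)$ and $x=2^{-j/3}\xi(J)^2$.
If $x\le6$, then $e^x$ is bounded by the right hand side, as the double sum is at least one.
If $x>6$, then $\xi(J)^2-x=x(2^{j/3}-1)\ge j\log4$, so $e^x\le4^{-j}e^{\xi(J)^2}$.
This proves \eqref{eqn:eta}.

Multiply \eqref{eqn:eta} over $I\in\cP$ and expand.
Each term selects one subinterval of every $I$, and these form a packing $\cP'$ with $e^{Q_{\cP'}}=2^k\Phi_{\cP'}$.
Since $\sum_j4^{-j}2^j=2$, the cost is at most $(4e^6)^k\le e^{8k}$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\cS\subset\cD$ be finite, and let $\cP$ consist of the intervals between consecutive endpoints of members of $\cS$.
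Then $\#\cP\le2\#\cS$, and
\begin{align*}
 \sum_{I\in\cS}b_I^2\le10\sum_{J\in\cP}u(J)^2|J|.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $0<u(T)<\infty$. Let $g=\sum_{J\in\cP}u(J)\one_J$.
Each $I\in\cS$ is a union of members of $\cP$.
For $s<t$ in $I$, H\"older's inequality gives
\begin{align*}
 \delta(s,t)\le\sum_{J\subset I}[\delta]_J\,|J\cap[s,t]|^{1/3}\le\Big(\sum_{J\subset I}[\delta]_J^{3/2}\Big)^{2/3}(t-s)^{1/3}.
\end{align*}
Since $[\delta]_J^{3/2}=u(J)^{3/2}|J|$, this says that $u(I)^{3/2}|I|\le\int_Ig^{3/2}$.
If $I\in\cS\cap\cG_n$, then $u(I)\ge a_n$, while the set $\{g\le a_n/2\}$ contributes at most $\frac12a_n^{3/2}|I|$ to the integral.
Therefore
\begin{align*}
 b_I^2=a_n^2|I|\le2a_n^{1/2}\int_Ig^{3/2}\,\one\{a_n<2g\}.
\end{align*}
For fixed $n$, these intervals have disjoint interiors.
Summing over $I$ and then over $n$,
\begin{align*}
 \sum_{I\in\cS}b_I^2\le2\int g^{3/2}\sum_{n:\,a_n<2g}a_n^{1/2}\le\frac{2\sqrt2}{1-2^{-1/2}}\int g^2,
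\end{align*}
and the constant is less than 10.
\end{proof}

\begin{lemma}\label{lem:cosh}
Let $c_0=e^{-8}/32$.
For every $x\in\ell_2(\cD)$, the functional $\prod_{I\in\cD}\cosh(c_0x_Ib_I)$ has cost at most $e^{|x|^2/2}$.
\end{lemma}

\begin{proof}
Put $\beta_I=b_I/32$ and $z_I=e^{-8}x_I$.
The packing in Lemma \ref{lem:energy} depends on $\cS$ but not on $\delta$.
Hence, by Lemma \ref{lem:chaining}, $\prod_{I\in\cS}e^{\beta_I^2}$ has cost at most $e^{16\#\cS}$.
Comparing power series and using $(2j)!\ge2^j(j!)^2$, we have
\begin{align*}
 \cosh(z\beta)\le1+(e^{z^2/2}-1)e^{\beta^2}.
\end{align*}
Expand the product of these bounds as a sum over finite sets $\cS$.
The total cost is at most
\begin{align*}
 \prod_{I}\big(1+e^{16}(e^{z_I^2/2}-1)\big)\le\prod_I\exp(e^{16}z_I^2/2)=e^{|x|^2/2},
\end{align*}
by Bernoulli's inequality.
\end{proof}

\underline{The Brownian motions.}
By homogeneity, assume $\kappa(\delta)=1$.
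Lemma \ref{lem:chaining} shows that $u(T)<\infty$ almost surely.
If $u(T)=0$, then $\delta=0$ and we put $F_{T,r}=0$.
Let the $\epsilon_I$ be independent uniform signs, independent of $\delta$.

Fix $T$ and $r$.
Let $Y$ be the sequence of Faber-Schauder coefficients of $c_0F_{T,r}$, including a zero coefficient for the linear function.
Averaging first over the signs, Lemma \ref{lem:cosh} yields $\E e^{\langle x,Y\rangle}\le e^{|x|^2/2}$ for all finitely supported $x$.
Apply Theorem \ref{thm:hst} to the first $m$ coordinates of $Y$, and complete the three Gaussian vectors with independent Gaussian coordinates.
The resulting laws on $(\R^{\mathbb N})^3$ have fixed marginals, so they are tight.
A limit point as $m\to\infty$ is a coupling of three iid standard Gaussian sequences $G^i$ such that $L(G^1+G^2+G^3)$ has the law of $Y$.
By the transfer theorem \citep[Thm.~6.10]{kallenberg}, we may realize them on an extension of the probability space so that $Y=L(G^1+G^2+G^3)$ almost surely.

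The L\'evy-Ciesielski series with coefficients $G^i$ is a Brownian motion $B^i$ on $T$.
The identity $c_0F_{T,r}=L(B^1+B^2+B^3)$ holds at the dyadic points of $T$, and thus everywhere by continuity.
Each $B^i-B^i(0)$ is a standard Brownian motion on $[0,1]$.
Repeating the construction for all 24 pairs $(T,r)$ gives 72 Brownian motions.
By Lemma \ref{lem:embedding},
\begin{align*}
 \delta\le\frac{25L}{c_0}\sum_{j\le72}\Delta_{W^j}.
\end{align*}
Both the domination and \eqref{eqn:tail-comparison} follow with $C=72\cdot25L/c_0$.

\underline{The converse.}
If $\delta\le K\max_{j\le m}\Delta_{W^j}$, then $Q_\cP(\delta)\le K^2\sum_jQ_\cP(\Delta_{W^j})$. By convexity,
\begin{align*}
 \E\exp\Big(\frac{3Q_\cP(\delta)}{8mK^2}\Big)\le\frac1m\sum_{j\le m}\E\exp\Big(\frac38Q_\cP(\Delta_{W^j})\Big)=2^{\#\cP},
\end{align*}
as claimed. \qed

\subsection*{Proof of Theorem \ref{thm:characterization}: Necessity of the criterion}

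The class $\{N_\mu<\infty\}$ is solid and Brownian, so (a) implies (b).
Theorem \ref{thm:majorant}, applied to $\Delta_Z/R$, shows that (c) implies (d).
To see that (d) implies (a), choose a $\sigma$-compact set $A$ of paths, of full Wiener measure, with $\Delta_w\in\cE$ for $w\in A$.
The pseudometrics bounded by finite sums of such $\Delta_w$ form a $\sigma$-compact, hence Borel, subset of $\cE$.
By (d), it contains $\Delta_Z$ almost surely.

Now assume (b), and fix $\varepsilon\in(0,1)$.
The set $\mathcal V=\{V\in L_\infty(P):0\le V\le1,\ \E V\ge1-\varepsilon\}$ is convex and weak* compact.
We claim that there are $K\ge1$ and $V\in\mathcal V$ with
\begin{align}
 \E\big[V\,\Phi_\cP(\Delta_Z/K)\big]\le1\qquad\text{for all nonempty }\cP. \label{eqn:claim}
\end{align}
Suppose not, and fix $K$.
The weak* open sets $\{V:\E[V(\Phi_\cP(\Delta_Z/K)\wedge m)]>1\}$, indexed by $\cP$ and $m\in\mathbb N$, cover $\mathcal V$.
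Take a finite subcover, of size $q$.
The corresponding $q$ expectations map $\mathcal V$ onto a compact convex set disjoint from $(-\infty,1]^q$.
A strictly separating hyperplane yields a finitely supported probability measure $\mu_K$ with
\begin{align*}
 \E\Big[V\int\Phi_\cP(\Delta_Z/K)\,d\mu_K\Big]>1\qquad\text{for all }V\in\mathcal V.
\end{align*}
The indicator of $\{|Z|_{\mu_K}\le K\}$ violates this inequality, so this event has probability less than $1-\varepsilon$.
Let $K_i=i\sqrt{i+1}$ and $\mu=\sum_{i\ge1}2^{-i}\mu_{K_i}$.
If $|Z|_\mu\le i$, then $\int\Phi_\cP(\Delta_Z/i)\,d\mu_{K_i}\le2^i$, and \eqref{eqn:holder} gives $|Z|_{\mu_{K_i}}\le K_i$.
Hence $P(|Z|_\mu\le i)<1-\varepsilon$ for all $i$, which contradicts (b).

With $V$ as in \eqref{eqn:claim}, the event $A=\{V\ge\frac12\}$ has probability at least $1-2\varepsilon$, and $\E\Phi_\cP(\one_A\Delta_Z/K)\le2+\frac12$.
By \eqref{eqn:holder}, $\kappa(\one_A\Delta_Z)\le\sqrt3K$.
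We thus find events $A_j$ with $P(A_j)\to1$ and numbers $c_j\ge1$ with $\kappa(\one_{A_j}\Delta_Z)\le c_j$.
By subadditivity and the Fatou property, (c) holds with $1/R=\sum_{j\ge1}2^{-j}\one_{A_j}/c_j$, which is almost surely positive. \qed

\subsection*{Proof of Theorem \ref{thm:scale}: The Orlicz scale}

Sufficiency follows from \eqref{eqn:mu-tail}.
Let $N$ be Brownian.
Fernique's theorem gives $\E|W|_N<\infty$.
Theorem \ref{thm:majorant}, applied to $\delta(s,t)=\sqrt{|t-s|}$, gives
\begin{align}
 c_N:=N\big(I\mapsto\sqrt{|I|}\big)<\infty. \label{eqn:cN}
\end{align}

Fix $T$.
For finitely supported $y\in\R^\cD$, let $p(y)$ be the seminorm $|\cdot|_N$ of the restriction of $\sum_Iy_I|I|^{-1/2}\Lambda_I$ to $[0,1]$.
By the Cauchy-Schwarz inequality, $p(y)\le c_N|y|$.
Hence $p(y)=\sup_{v\in V}\langle v,y\rangle$ for a countable symmetric set $V\subset\ell_2(\cD)$.
A finite part of the L\'evy-Ciesielski series is the average of two Brownian motions, as one sees by changing the signs of all other terms.
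Thus $\E p(G\one_\cS)\le\E|W|_N$ for finite $\cS\subset\cD$, and Fatou's lemma gives $\E\sup_{v\in V}\langle v,G\rangle<\infty$.
By Theorem \ref{thm:hull},
\begin{align*}
 p(y)\le A\sup_{k\ge1}\frac{|\langle x_k,y\rangle|}{\log(k+1)},\qquad|x_k|^2\le\log(k+1).
\end{align*}
Define
\begin{align*}
 H_T(\delta)=\sum_{k\ge1}(k+1)^{-3}\prod_{I\in\cD}\cosh(c_0x_{k,I}b_I).
\end{align*}
By Lemma \ref{lem:cosh}, its cost is at most $\sum_k(k+1)^{-5/2}\le1$.

Fix $\delta$ with $[\delta]_{[0,1]}<\infty$, so that only the signs are random.
For finite $\cS$ and $Y=(c_0\epsilon_Ib_I\one_{I\in\cS})_I$, the exponential Markov inequality gives, for $t\ge3$,
\begin{align*}
 P\big(p(Y)>At\big)\le2\sum_{k\ge1}(k+1)^{-t}\prod_{I\in\cD}\cosh(c_0x_{k,I}b_I)\le2^{4-t}H_T(\delta).
\end{align*}
Hence $\E p(Y)\le3A(1+H_T(\delta))$.
By the Fatou property, the same bound holds for $\E|c_0F_{T,r}|_N$.
Averaging Lemma \ref{lem:embedding} over the signs, we find a constant $A'$, depending only on $N$, such that
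\begin{align*}
 N(\delta)\le A'\Big(e^{u([0,1])^2/100}+\sum_TH_T(\delta)\Big).
\end{align*}
This inequality also holds if $[\delta]_{[0,1]}=\infty$, because the right hand side is then infinite.
By Lemma \ref{lem:chaining}, the right hand side has finite cost.
So $N(\delta)\le\int\Phi_\cP(\delta)\,d\nu$ for a finite measure $\nu$ on packings of $[0,1]$, which we may assume to charge some nonempty packing.
Let $\mu$ be the normalized restriction of $\nu$ to the nonempty packings.
Then $N_\mu(\delta)\le1$ implies that $N(\delta)$ is at most the total mass of $\nu$.
The claim follows by homogeneity. \qed

\subsection*{Proof of Proposition \ref{prop:modulus}}

Assume $\kappa(Z)=1$, and write $\omega(h)=\omega_{\Psi_2}(h,Z)$.
Fix $K>1$, put $\theta=K^{-2}$, and choose $\varepsilon>0$ with $(2+2\varepsilon)^\theta\le2-2\varepsilon$.
Let
\begin{align*}
 v(x)=\exp\big(\Delta_Z([x,x+h])^2/h\big),\qquad A=\int_0^{1-h}\big(v(x)\wedge h^{-1/2}\big)\,dx.
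\end{align*}
With $k=\lfloor\varepsilon/(2\sqrt h)\rfloor$, integrate $\prod_{i\le k}(v(x_i)\wedge h^{-1/2})$ over all $k$-tuples with mutual distances at least $h$.
Each chosen point excludes a set that contributes at most $2\sqrt h$ to $A$, so this integral is at least $(A-\varepsilon)_+^k$.
Its expectation is at most $2^k$ by \eqref{eqn:criterion}.
Hence $P(A>2+2\varepsilon)\le(1+\varepsilon/2)^{-k}$.
Furthermore,
\begin{align*}
 \int v^\theta\le A^\theta+\int v^\theta\one\{v>h^{-1/2}\},\qquad \E\int v^\theta\one\{v>h^{-1/2}\}\le2h^{(1-\theta)/2}.
\end{align*}
Since $\int v^\theta\le2-h$ implies $\omega(h)\le K\sqrt h$, we obtain $P(\omega(h)>K\sqrt h)=O(h^{(1-\theta)/2})$.

Let $q=2^{-1/m}$ with $m\in\mathbb N$.
By the Borel-Cantelli lemma, almost surely $\omega(q^i)\le Kq^{i/2}$ for all large $i$.
The function $\omega$ is subadditive and tends to zero at zero.
The binary expansion of $h$ thus gives $\omega(h)\le4K\sqrt h$ for all small $h$.
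For $q^{i+1}\le h<q^i$ with $i$ large, it follows that
\begin{align*}
 \omega(h)\le\omega(q^{i+1})+\omega(h-q^{i+1})\le K\sqrt h\,\big(1+4\sqrt{1-q}\big).
\end{align*}
Let $m\to\infty$ and $K\downarrow1$. \qed

\subsection*{Proof of Propositions \ref{prop:adapted} and \ref{prop:sums}: Conditional bounds}

Let $\sigma=1$.
In discrete time, put $Z_k=X_1+\ldots+X_k$ and $d(x,y)=|x-y|$.
We first show in both settings that
\begin{align}
 \E\big[e^{d(Z_a,Z_b)/(10\sqrt h)}\,\big|\,\F_a\big]\le4\qquad\text{if }0<b-a\le h. \label{eqn:JN}
\end{align}
It suffices to consider $h=b-a$.

\underline{Continuous time.}
For a stopping time $\tau\in[a,b]$, we have $P(d(Z_\tau,Z_b)>\sqrt h\mid\F_\tau)\le\frac14$.
This follows by approximating $\tau$ from above with finitely valued stopping times, and using continuity and Fatou's lemma.
Let $\tau_0=a$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $Z$ has distance $3\sqrt h$ from $Z_{\tau_j}$.
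On $\{\tau_j\le b\}$, Ottaviani's argument gives
\begin{align*}
 \tfrac34P(\tau_{j+1}\le b\mid\F_{\tau_j})\le P\big(d(Z_{\tau_j},Z_b)>\sqrt h\mid\F_{\tau_j}\big)\le\tfrac14.
\end{align*}
Hence $P(d(Z_a,Z_b)\ge3j\sqrt h\mid\F_a)\le3^{-j}$.
This implies \eqref{eqn:JN}, since $\sum_{j\ge0}3^{-j}e^{0.3(j+1)}<4$.

\underline{Discrete time.}
Let $\lambda=1/(10\sqrt h)$ and $M_k=\max_{k\le l\le b}d(Z_k,Z_l)$.
The number $A=\max_{a\le k\le b}\|\E[e^{\lambda M_k}\mid\F_k]\|_\infty$ is finite by \eqref{eqn:conditional}.
Fix $k<b$, and let $\tau$ be the first $l>k$ with $d(Z_k,Z_l)>2\sqrt h$.
As above, $P(\tau\le b\mid\F_k)\le\frac13$.
The largest step $J=\max_{k<l\le b}|X_l|$ satisfies $\E[e^{J^2/h}\mid\F_k]\le(2h)^{1/h}\le2$.
Thus $\E[e^{J/\sqrt h}\mid\F_k]\le2e^{1/4}<3$, and convexity gives $\E[e^{\lambda J}-1\mid\F_k]\le\frac15$.
On $\{\tau\le b\}$ we have $M_k\le2\sqrt h+|X_\tau|+M_\tau$, and otherwise $M_k\le2\sqrt h$.
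Conditioning on $\F_\tau$ yields
\begin{align*}
 A\le e^{1/5}\Big(1+A\Big(\frac13+\frac15\Big)\Big).
\end{align*}
Hence $A\le4$, which proves \eqref{eqn:JN}.

\underline{Sub-Gaussian tails.}
Let $\lambda>0$ and $s<t$.
Cut $[s,t]$ into blocks of length at most $h=(10\lambda)^{-2}$.
In discrete time, assume for now that $\lambda\le1/10$ and round $h$ down.
At most $1+200\lambda^2(t-s)$ blocks are needed, so \eqref{eqn:JN} gives
\begin{align*}
 \E\big[e^{\lambda d(Z_s,Z_t)}\,\big|\,\F_s\big]\le4e^{300\lambda^2(t-s)}.
\end{align*}
In discrete time with $\lambda>1/10$, the same bound follows from $\E[e^{\lambda|X_{k+1}|}\mid\F_k]\le2e^{\lambda^2/4}\le e^{70\lambda^2}$.
Therefore $P(d(Z_s,Z_t)>x\sqrt{t-s}\mid\F_s)\le4e^{-x^2/1200}$, and integration gives
\begin{align*}
 \E\Big[\exp\Big(\frac{d(Z_s,Z_t)^2}{80^2(t-s)}\Big)\,\Big|\,\F_s\Big]\le2.
\end{align*}
Successive conditioning proves \eqref{eqn:criterion} with $K=80$.
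In discrete time, this covers packings with integer endpoints.

\underline{Interpolation.}
By Brownian scaling, consider the polygon through the points $(k,Z_k)$ on $[0,n]$, and a packing $\cP$ of $m$ intervals.
Mark each unit cell whose interior contains an endpoint from $\cP$.
There are at most $2m$ marked cells.
Removing their interiors from an interval of $\cP$ leaves at most one interval of positive length, and it has integer endpoints.
Subdividing intervals can only increase $Q_\cP$, by the triangle and Cauchy-Schwarz inequalities.
The pieces inside a marked cell $[t-1,t]$ contribute at most $|X_t|^2$ in total.
Hence $Q_\cP\le Q_{\cP'}$ for a packing $\cP'$ with integer endpoints and $\#\cP'\le3m$.
Jensen's inequality gives $\kappa(S_n)\le80\sqrt3<140$. \qed

\subsection*{Proof of Theorem \ref{thm:FCLT} and Corollary \ref{cor:iid}: Weak convergence}

Adding an $A$-Lipschitz function to $W$ changes $N_{\le h}(\Delta_W)$ by at most $Ac_N\sqrt h$, with $c_N$ from \eqref{eqn:cN}.
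Thus $\ell_N$ is a tail function of the L\'evy-Ciesielski coefficients, and it is constant by Kolmogorov's zero-one law.

\begin{proof}[Proof of Theorem \ref{thm:FCLT}]
By Theorem \ref{thm:majorant}, the moduli of continuity of $Z_n$ tend to zero in probability, uniformly in $n$.
The laws of $Z_n(t)$ are tight for each $t$.
The Arzel\`a-Ascoli theorem gives tightness, and hence $Z_n\wconv Z$ in $C([0,1];\X)$.
By Skorokhod's representation, we may assume $\|Z_n-Z\|_\infty\to0$ almost surely.
The Fatou property gives $\kappa(Z)\le K$.

For fixed $h>0$, the long intervals satisfy
\begin{align}
 N_{>h}(\Delta_{Z_n-Z})\le2c_Nh^{-1/2}\|Z_n-Z\|_\infty\longrightarrow0. \label{eqn:long}
\end{align}
For the short intervals, apply \eqref{eqn:tail-comparison} to $N_{\le h}$.
For every $\varepsilon>0$, this gives
\begin{align}
 \lim_{h\downarrow0}\sup_nP\big(N_{\le h}(\Delta_{Z_n})>CK\ell_N+\varepsilon\big)=0, \label{eqn:short}
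\end{align}
and likewise for $Z$.
If $\ell_N=0$, then \eqref{eqn:long} and \eqref{eqn:short} show that $|Z_n-Z|_N\to0$ in probability, which proves (i).
In case (ii), on the event that $N_{\le h}(\Delta_{Z_n})$ and $N_{\le h}(\Delta_Z)$ are at most $\tau+\varepsilon$,
\begin{align*}
 \big|(|Z_n|_N\vee\tau)-(|Z|_N\vee\tau)\big|\le\varepsilon+N_{>h}(\Delta_{Z_n-Z}).
\end{align*}
By \eqref{eqn:long} and \eqref{eqn:short}, the left hand side tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Under (a), the sequence $S_n(1)$ is bounded in probability, so \eqref{eqn:conditional} holds for some $\sigma$ and all $n$.
By independence, the finite dimensional distributions of $S_n$ converge to those of a Brownian motion in $\X$.
Proposition \ref{prop:sums} and Theorem \ref{thm:FCLT} give (b).

Under (b), the convergence of $S_n(1)$ is clear.
Suppose that $\|X_1\|_{\Psi_2}=\infty$.
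For every $k$, there are then arbitrarily large $x$ with $P(|X_1|>x)\ge e^{-x^2/k^2}$.
Choose such values $x_k$ so that $n_k=\lceil e^{x_k^2/k^2}\rceil$ is strictly increasing, and define
\begin{align*}
 N(\phi)=\sup_k\frac{\sqrt{kn_k}}{x_k}\max_{i\le n_k}\phi\Big(\Big[\frac{i-1}{n_k},\frac i{n_k}\Big]\Big).
\end{align*}
For $\phi=\Delta_W$, the $k$-th term is $O(k^{-1/2})$ almost surely, by L\'evy's modulus of continuity.
Hence $N$ is Brownian and subcritical.
It is finite on the limit process by Theorem \ref{thm:majorant}.
However,
\begin{align*}
 P\big(|S_{n_k}|_N>\sqrt k\big)\ge P\Big(\max_{t\le n_k}|X_t|>x_k\Big)\ge1-e^{-1},
\end{align*}
so $|S_n|_N$ is not tight. This contradicts (b).
\end{proof}

\end{document}
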